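\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B_\alpha}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An elementary proof for powers of Bergman shifts]
{An elementary proof of the Beurling-type theorem for powers of weighted Bergman shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Yu proved that the $k$th power of the shift on $A^2_\alpha$ satisfies the Beurling-type theorem exactly when $-1<\alpha\le1$. We give a short self-contained proof. It treats all $k\ge1$ at once and assumes none of the known results for $k=1$. The positive range follows from one summation by parts and a lemma on two-sided sequences. In the negative range, a counterexample is built from the polynomial $(1+z)(1-z^N)^2$, and the hypothesis $\alpha>1$ enters only through $n^2\|z^n\|_\alpha^2\to0$.
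\end{abstract}

\maketitle

\section{Introduction}

Given a bounded operator $T$ on a Hilbert space and a set $\E$ of vectors, write $[\E]_T$ for the smallest closed $T$-invariant subspace containing $\E$. The \emph{wandering subspace} of a closed invariant subspace $\M$ is $\M\ominus T\M$, and $\M$ has the \emph{wandering subspace property} when
\[
\M=[\M\ominus T\M]_T .
\]
If all closed invariant subspaces have this property, one says that the \emph{Beurling-type theorem} holds for $T$. The name comes from the shift on $H^2$ \cite{Beurling}. Richter \cite{Richter} and Shimorin \cite{Sh01} obtained the same conclusion for several classes of operators close to isometries.

For $\alpha>-1$, the weighted Bergman space $A^2_\alpha$ is the space of holomorphic functions on the unit disk $\D$ with
\[
\|f\|_\alpha^2=\frac{\alpha+1}{\pi}\int_\D|f(z)|^2(1-|z|^2)^\alpha\,dx\,dy<\infty .
\]
The monomials form an orthogonal basis, and
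\begin{equation}\label{moments}
\|z^n\|_\alpha^2=(\alpha+1)\int_0^1t^n(1-t)^\alpha\,dt
\sim\Gamma(\alpha+2)\,n^{-\alpha-1}\qquad(n\to\infty).
\end{equation}
We denote multiplication by $z$ on $A^2_\alpha$ by $\B$.

The Beurling-type theorem for $\B$ is due to Aleman, Richter and Sundberg \cite{ARS} for $\alpha=0$, and to Shimorin \cite{Sh03} for $-1<\alpha\le1$. Counterexamples were found by Hedenmalm and Zhu \cite{HZ} for $\alpha>4$, by Hedenmalm and Perdomo \cite{HP} for $\alpha>\alpha_0\approx1.04$, and finally by Lin, Xu and Yu \cite{LXY} for all $\alpha>1$. Powers of the shift on Dirichlet-type spaces were studied in \cite{Seco,GPS}. For the Bergman shifts, Xu and Yu \cite[Theorem~1]{XY} settled the problem as follows.

\begin{thm}[Xu and Yu]\label{main}
Let $\alpha>-1$ and let $k\ge1$ be an integer. The Beurling-type theorem holds for $\B^k$ on $A^2_\alpha$ if and only if $\alpha\le1$.
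\end{thm}

The proof in \cite{XY} rests on two substantial results for $k=1$. For $\alpha\le1$ it takes an abstract criterion and an operator inequality from \cite{Sh03}, and transfers them to powers by a cyclic lifting. For $\alpha>1$ it takes from \cite{LXY} a zero-based subspace whose reproducing kernel has a negative value, and transfers it by M\"obius maps and compact perturbations. That subspace is itself obtained from a Paley--Wiener representation on a strip, periodic zero sets, an asymptotic analysis of kernels, and a truncation.

We prove Theorem~\ref{main} without any of these ingredients. Apart from basic Hilbert space theory, we use only \eqref{moments} and uniform approximation by trigonometric polynomials. As in \cite{XY}, our counterexample lies in the closed span of the monomials $z^{kn}$ and has a one-dimensional wandering subspace. It is cyclic, but is not given by a finite zero set as in \cite{LXY}. The separate result of \cite{XY} on Blaschke multipliers is not considered here.

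Several ideas come from earlier work. Our inequality \eqref{cubic} is modelled on Shimorin's inequality $\|\varphi(\zeta\B)f\|\ge\|f\|$ for $\varphi(z)=1-(1-z)^3$ \cite{Sh03}. The use of norms along a two-sided orbit goes back to the treatment of concave operators in \cite{Richter,Sh01}. The obstruction for $\alpha>1$ is an extraneous zero, as in \cite{HZ,HP,LXY}, and the restriction to the monomials $z^{kn}$ is taken from \cite{XY}. Solving a system of orthogonality relations by successive, almost orthogonal corrections is the Scott Brown technique \cite{Brown,ABFP}. Keeping the error positive during such an iteration is familiar from the construction of inner functions \cite{Aleksandrov}. Perturbations by normalized monomials of high degree were recently used for spectral synthesis in \cite{LLZ}.

Section~\ref{pos} deals with $-1<\alpha\le1$. Section~\ref{neg} deals with $\alpha>1$ and completes the proof of Theorem~\ref{main}.

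\section{The positive range: a cubic inequality}\label{pos}

Let $\T$ be the unit circle. We shall show that $T=\B^k$ satisfies
\begin{equation}\label{cubic}
\re\big\langle (I-\zeta T)^3f,\ \zeta Tf\big\rangle\le0
\qquad\text{for all $f$ and all $\zeta\in\T$}
\end{equation}
when $\alpha\le1$, and that this yields the Beurling-type theorem. For a sequence $u=(u_n)_{n\in\Z}$ put $(\nabla u)_n=u_n-u_{n-1}$. Sums with no indicated range are taken over $\Z$.

\begin{lem}\label{ineq}
If $-1<\alpha\le1$ and $k\ge1$, then $T=\B^k$ satisfies \eqref{cubic}.
\end{lem}

\begin{proof}
\emph{Step 1. The weights $(n+a)^{-2}$.}
Let $a>0$, and let $u$ be a finitely supported real sequence with $u_n=0$ for $n<0$. We claim that
\begin{equation}\label{scalar}
\sum_{n\ge1}\frac{u_{n-1}(\nabla^3u)_n}{(n+a)^2}\le0 .
\end{equation}
Put $t_n=n+a$, and write $u_{n-1}=t_n^2v_n$ with $v_n=0$ for $n\le0$. The differences $w_n=v_{n+1}-v_n$ vanish for $n<0$. Since $t_{n+1}^2-2t_n^2+t_{n-1}^2=2$, we have
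\[
(\nabla^2u)_n=t_{n+1}^2w_n-t_{n-1}^2w_{n-1}+2v_n .
\]
Also $\sum 2v_nw_n=-\sum w_n^2$, because $2v_nw_n+w_n^2=v_{n+1}^2-v_n^2$. Summing by parts, we find that the left side of \eqref{scalar} equals
\begin{align*}
\sum v_n(\nabla^3u)_n&=-\sum w_n(\nabla^2u)_n\\
&=\sum_{n\ge1}t_{n-1}^2w_{n-1}w_n-\sum_{n\ge0}(t_{n+1}^2-1)w_n^2 .
\end{align*}
For $n\ge1$ we have $0<t_{n-1}<t_n$, so the Cauchy--Schwarz inequality gives
\[
\sum_{n\ge1}t_{n-1}^2w_{n-1}w_n
\le\sum_{n\ge1}|t_{n-1}w_{n-1}|\,|t_nw_n|
\le\sum_{n\ge0}t_n^2w_n^2 .
\]
As $t_{n+1}^2-1=t_n^2+2t_n\ge t_n^2$ for $n\ge0$, the claim follows.

\medskip\noindent
\emph{Step 2. The Bergman weights.}
Since $\alpha\le1$, the coefficients in the expansion $(1-t)^{\alpha-1}=\sum_{\ell\ge0}\kappa_\ell t^\ell$ are nonnegative. By \eqref{moments},
\[
\frac{\|z^m\|_\alpha^2}{\alpha+1}
=\sum_{\ell\ge0}\frac{\kappa_\ell}{(m+\ell+1)(m+\ell+2)}
=\sum_{\ell\ge0}\kappa_\ell\int_{\ell+1}^{\ell+2}\frac{dx}{(m+x)^2}.
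\]
Take $m=kn+j$ with $0\le j<k$. Then $(m+x)^{-2}=k^{-2}(n+a)^{-2}$, where $a=(j+x)/k>0$. Integrating \eqref{scalar}, we obtain
\[
\sum_{n\ge1}u_{n-1}(\nabla^3u)_n\,\|z^{kn+j}\|_\alpha^2\le0 .
\]
This is \eqref{cubic} for $\zeta=1$ and $f=\sum_{n\ge0}u_nz^{kn+j}$. Complex coefficients are handled by separating real and imaginary parts. Different values of $j$ give mutually orthogonal $T$-invariant subspaces, so \eqref{cubic} holds for $\zeta=1$ and all polynomials, and by density for all $f$. Finally, if $\lambda^k=\zeta$, the rotation $f(z)\mapsto f(\lambda z)$ is a unitary equivalence between $T$ and $\zeta T$.
\end{proof}

An inequality of the form \eqref{scalar} cannot hold on all of $\Z$ with a nonzero weight that tends to zero at $+\infty$.

\begin{lem}\label{seq}
Let $(s_n)_{n\in\Z}$ be a real sequence with $s_n\to0$ as $n\to+\infty$. Suppose that
\begin{equation}\label{twosided}
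\sum s_n\,q_{n-1}(\nabla^3q)_n\le0
\end{equation}
for every finitely supported real sequence $q$. Then $s_n=0$ for all $n$.
\end{lem}

\begin{proof}
Fix $m\in\Z$ and $\varepsilon\in\mathbb R$. For integers $K,L>|m|+3$, define
\[
p_n=\frac{(n+L)(n+L+1)}{L^2}\quad(-L\le n\le K),
\qquad p_n=0\quad\text{otherwise}.
\]
Let $q$ be obtained from $p$ by adding $\varepsilon$ to the $m$th term. On $[-L-1,K]$ the sequence $p$ agrees with a quadratic polynomial, so $(\nabla^3p)_n=0$ for $-L+2\le n\le K$. For $n\le-L+1$ and for $n\ge K+2$ we have $q_{n-1}=0$. Hence only $n=m,\dots,m+3$ and $n=K+1$ contribute to \eqref{twosided}.

As $L\to\infty$, we have $p_n\to1$ for each $n\le K$, and \eqref{twosided} becomes
\[
\varepsilon\,(s_m-3s_{m+1}+3s_{m+2}-s_{m+3})-3\varepsilon^2s_{m+1}-s_{K+1}\le0 .
\]
Let $K\to\infty$. Since $\varepsilon$ can be arbitrarily small and of either sign, the expression in parentheses vanishes. Thus $\nabla^3s=0$, and $s_n$ is a polynomial in $n$. It tends to zero at $+\infty$, so it is identically zero.
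\end{proof}

\begin{prop}\label{criterion}
Let $T$ be a bounded operator on a Hilbert space. Assume that $T$ is bounded below, that $T^n\to0$ strongly, and that \eqref{cubic} holds. Then the Beurling-type theorem holds for $T$.
\end{prop}

\begin{proof}
Let $\M$ be a closed invariant subspace, and set
\[
\E=\M\ominus T\M,\qquad \W=[\E]_T,\qquad \N=\M\ominus\W .
\]
We must show that $\N=\{0\}$. Let $P$ be the orthogonal projection of $\M$ onto $\N$, and let $S=PT|_\N$. Since $\W$ is invariant, $PT=SP$ on $\M$.

\medskip\noindent
\emph{Step 1. The operator $S$ is onto and satisfies \eqref{cubic}.}
The spaces $T\M$ and $T\W$ are closed because $T$ is bounded below. Consequently $\N\subset\M\ominus\E=T\M$. Moreover $\W=\E\oplus T\W$, and therefore $\W\cap T\M=T\W$.

Every $y\in\N$ has the form $Tf$ with $f\in\M$, and then $y=PTf=SPf$. So $S$ is onto.

If $x\in\N$, then $Tx-Sx$ lies in $\W\cap T\M$, so it equals $Tw$ for some $w\in\W$. The vector $f=x-w$ satisfies $Pf=x$ and $Tf=Sx\in\N$. Hence
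\[
\langle(I-\zeta T)^3f,\zeta Tf\rangle
=\langle P(I-\zeta T)^3f,\zeta Sx\rangle
=\langle(I-\zeta S)^3x,\zeta Sx\rangle ,
\]
and $S$ inherits \eqref{cubic}.

\medskip\noindent
\emph{Step 2. Averaging along an orbit.}
Let $x_0\in\N$. Since $S$ is onto, $x_0$ belongs to a sequence $(x_n)_{n\in\Z}$ in $\N$ with $Sx_n=x_{n+1}$. Put $s_n=\|x_n\|^2$. For $n\ge0$ we have $x_n=PT^nx_0$, so $s_n\to0$ as $n\to+\infty$.

Given a finitely supported real sequence $q$ and $\zeta\in\T$, take $x=\sum q_n\zeta^nx_n$. Then
\[
(I-\zeta S)^3x=\sum(\nabla^3q)_n\zeta^nx_n,
\qquad
\zeta Sx=\sum q_{n-1}\zeta^nx_n .
\]
Apply \eqref{cubic} for $S$ to this vector and integrate over $\zeta\in\T$. The result is \eqref{twosided}, so $x_0=0$ by Lemma~\ref{seq}.
\end{proof}

\begin{cor}\label{positive}
If $-1<\alpha\le1$ and $k\ge1$, the Beurling-type theorem holds for $\B^k$.
\end{cor}

\begin{proof}
The operator $\B^k$ is bounded below by \eqref{moments}, and its powers tend strongly to zero by dominated convergence. Apply Lemma~\ref{ineq} and Proposition~\ref{criterion}.
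\end{proof}

\section{The negative range}\label{neg}

Throughout this section, $(\omega_n)_{n\ge0}$ is a nonincreasing sequence of positive numbers such that
\begin{equation}\label{weights}
\omega_{n+1}/\omega_n\to1,\qquad n^2\omega_n\to0 .
\end{equation}
Let $\HH_\omega$ be the Hilbert space of power series $f=\sum_{n\ge0}f_nz^n$ with $\|f\|^2=\sum_{n\ge0}|f_n|^2\omega_n<\infty$. Its elements are holomorphic in $\D$, and norm convergence implies locally uniform convergence. The operator $M_z$ of multiplication by $z$ is a contraction on $\HH_\omega$.

For $0<b\le1$ and $u\in\HH_\omega$, define
\[
d_b(z)=(b-z)(1-bz),\qquad
c_n(u)=\langle z^{n+1}u,\ d_bu\rangle\quad(n\ge0).
\]
Our aim is to find $b<1$ and $u\ne0$ for which every $c_n(u)$ vanishes. Then $d_bu$ is a wandering vector of $[u]_{M_z}$ with an extraneous zero at $b$.

By a real polynomial we mean one with real coefficients. If $u$ is a real polynomial, the numbers $c_n(u)$ are real and vanish for $n>\deg u+1$. Thus
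\[
R_b[u](\zeta)=\sum_{n\in\Z}c_{|n|}(u)\,\zeta^n,\qquad\zeta\in\T,
\]
is a real-valued trigonometric polynomial, unchanged when $\zeta$ is replaced by $\bar\zeta$. We first make it positive, and then decrease it to zero.

\begin{lem}\label{seed}
There exist $b\in(0,1)$ and a real polynomial $u$ with $u(0)=1$ such that $R_b[u]>0$ on $\T$.
\end{lem}

\begin{proof}
For fixed $u$, the function $R_b[u](\zeta)$ is jointly continuous in $b$ and $\zeta$. It therefore suffices to obtain strict positivity for $b=1$. Let $N\ge2$, and put
\[
u=(1+z)(1+z+\dots+z^{N-1})^2,\qquad
g=d_1u=(1+z)(1-z^N)^2 .
\]
Write $c_n=c_n(u)$. For $n\ge1$,
\[
c_{n-1}-2c_n+c_{n+1}=\langle z^n(1-z)^2u,g\rangle=\langle z^ng,g\rangle .
\]
Since $c_n=0$ for large $n$, it follows that
\[
c_n=\sum_{m>n}(m-n)\langle z^mg,g\rangle\qquad(n\ge0).
\]
Let $g_j$ be the coefficients of $g$, and let $\Phi_m(\zeta)=\sum_{|n|<m}(m-|n|)\zeta^n$. Then
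\[
R_1[u]=\sum_{m\ge1}\langle z^mg,g\rangle\,\Phi_m
=\sum_{i<j}g_ig_j\,\omega_j\,\Phi_{j-i}.
\]
Note that $\Phi_1=1$ and $|\Phi_m|\le m^2$. The pair $(i,j)=(0,1)$ contributes $\omega_1$, and every other nonzero term has $N\le j\le2N+1$. As $\sum|g_j|=8$, we have $\sum_{i<j}|g_ig_j|\le32$. Therefore
\[
R_1[u]\ge\omega_1-32\,(2N+1)^2\omega_N ,
\]
which is positive for large $N$ by \eqref{weights}.
\end{proof}

At high degrees the norm of $\HH_\omega$ is almost a multiple of the $H^2$ norm, and for the $H^2$ norm $R_b$ is nonpositive. This allows us to cancel most of a positive $R_b[u]$.

\begin{lem}\label{correction}
Let $0<b<1$ and $\varepsilon>0$, and let $u$ be a real polynomial with $R_b[u]>0$ on $\T$. There is a real polynomial $h$ with $h(0)=0$ such that
\[
0<R_b[u+h]<\varepsilon\ \text{ on }\T,
\qquad
\|h\|^2\le(1-b)^{-2}\max_\T R_b[u].
\]
\end{lem}

\begin{proof}
Choose $\delta>0$ smaller than both $\varepsilon$ and $\min_\T R_b[u]$. The function $(R_b[u]-\delta)^{1/2}/|1-b\zeta|$ is continuous on $\T$ and unchanged by $\zeta\mapsto\bar\zeta$. It is therefore a uniform limit of trigonometric polynomials with real coefficients. Multiplying a good enough approximant by a power of $\zeta$, we obtain a real polynomial $F$ with
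\begin{equation}\label{gap}
0<R_b[u]-|1-b\zeta|^2|F|^2<\varepsilon\quad\text{on }\T .
\end{equation}
For $N>\deg u+2$ set $h_N=\omega_N^{-1/2}z^NF$. The monotonicity of $(\omega_n)$ and \eqref{gap} give
\[
\|h_N\|^2\le\|F\|_{H^2}^2\le(1-b)^{-2}\max_\T R_b[u].
\]

Since $z^{n+1}h_N$ is orthogonal to $d_bu$, we have
\[
c_n(u+h_N)=c_n(u)+c_n(h_N)+\langle z^{n+1}u,d_bh_N\rangle .
\]
The last inner product involves only degrees at least $N$. Hence, if $\|\cdot\|_1$ denotes the sum of the moduli of the coefficients,
\[
\sum_{n\ge0}|\langle z^{n+1}u,d_bh_N\rangle|
\le\omega_N^{1/2}\,\|u\|_1\|d_bF\|_1\longrightarrow0
\qquad(N\to\infty).
\]
Next, $c_n(h_N)=0$ for $n>\deg F+1$. For each fixed $j$ we have $\omega_{N+j}/\omega_N\to1$, and on $\T$ we have $\zeta\,\overline{d_b(\zeta)}=-|1-b\zeta|^2$. So for every $n\ge0$,
\[
c_n(h_N)\longrightarrow\langle z^{n+1}F,d_bF\rangle_{H^2}
=-\int_\T\zeta^n\,|1-b\zeta|^2|F(\zeta)|^2\,\frac{|d\zeta|}{2\pi}.
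\]
The trigonometric polynomial $|1-b\zeta|^2|F|^2$ is unchanged by $\zeta\mapsto\bar\zeta$. We conclude that
\[
R_b[u+h_N]\longrightarrow R_b[u]-|1-b\zeta|^2|F|^2
\quad\text{uniformly on }\T .
\]
By \eqref{gap}, $h=h_N$ has the required properties when $N$ is large.
\end{proof}

\begin{thm}\label{negative}
Let $(\omega_n)$ be positive and nonincreasing, and assume \eqref{weights}. Then there is $u\in\HH_\omega$ such that $\M=[u]_{M_z}$ satisfies
\[
\dim(\M\ominus z\M)=1,\qquad [\M\ominus z\M]_{M_z}\ne\M .
\]
\end{thm}

\begin{proof}
Let $b$ and $u_0$ be given by Lemma~\ref{seed}. Repeated use of Lemma~\ref{correction} produces real polynomials $u_j$, $j\ge1$, with
\[
u_j(0)=1,\qquad 0<R_b[u_j]<4^{-j},\qquad
\|u_{j+1}-u_j\|\le\frac{2^{-j}}{1-b}.
\]
They converge in $\HH_\omega$ to a function $u$ with $u(0)=1$. Each $c_n(u_j)$ is a Fourier coefficient of $R_b[u_j]$, so $|c_n(u_j)|\le4^{-j}$. Passing to the limit gives
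\[
\langle z^{n+1}u,\ d_bu\rangle=0\qquad(n\ge0).
\]
Thus $d_bu$ is a nonzero element of $\M\ominus z\M$, where $\M=[u]_{M_z}$. A vector in $\M\ominus z\M$ that is orthogonal to $u$ is orthogonal to every $z^nu$, and hence is zero. It follows that $\M\ominus z\M=\mathbb C\,d_bu$.

Let $r\ge0$ be the order of vanishing of $u$ at $b$. Every polynomial multiple of $d_bu$ vanishes at $b$ to order at least $r+1$. By locally uniform convergence, the same is true of every function in $[d_bu]_{M_z}$. Hence $u\notin[\M\ominus z\M]_{M_z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $-1<\alpha\le1$ is Corollary~\ref{positive}. Suppose that $\alpha>1$, and put $\omega_n=\|z^{kn}\|_\alpha^2$. By \eqref{moments}, this sequence is decreasing and satisfies \eqref{weights}. The map $f(z)\mapsto f(z^k)$ is an isometry of $\HH_\omega$ into $A^2_\alpha$ that intertwines $M_z$ with $\B^k$. It carries the subspace of Theorem~\ref{negative} to a closed $\B^k$-invariant subspace without the wandering subspace property.
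\end{proof}

\end{document}
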